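\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ent}{\mathbb{H}}

\title{Counting Tournament Anti-Sidorenko Paths via Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oriented graph with $k$ arcs is tournament anti-Sidorenko if its homomorphism density in every tournament is at most $2^{-k}$. We prove that the proportion of $k$-arc oriented paths with this property converges to the probability that a power series with independent standard Gaussian coefficients is positive on $[0,4/\pi^2]$. This probability lies between $0.4325$ and $0.4336$. He, Mani, Nie, Tung and Wei had conjectured that the limit is $1/2$, and Chen, Clemen and Noel left open whether the proportion is even bounded away from zero. The proof combines an entropy covering argument with a martingale estimate.
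\end{abstract}

\section{Introduction}

Let $H$ be an oriented graph with $v(H)$ vertices and $e(H)$ arcs, and let $G$ be a tournament. We write $\hom(H,G)$ for the number of arc-preserving maps from $V(H)$ to $V(G)$ and set
\[t(H,G):=\frac{\hom(H,G)}{v(G)^{v(H)}}.\]
In a large random tournament, this density is close to $2^{-e(H)}$. Following Fox, Himwich, Mani and Zhou~\cite{FHMZ}, we call $H$ \emph{tournament anti-Sidorenko}, or \emph{TAS}, if $t(H,G)\leq 2^{-e(H)}$ for every tournament $G$. No classification is known even for paths, and a basic problem is to determine how common the property is among them.

Sah, Sawhney and Zhao~\cite{SSZ} proved that directed paths are TAS. He, Mani, Nie, Tung and Wei~\cite{HMNTW} showed that about half of all long oriented paths satisfy the required inequality in tournaments that are close to quasirandom. They conjectured that a $1/2-o(1)$ proportion are TAS~\cite[Conjecture~1.9]{HMNTW}. Chen, Clemen and Noel~\cite{CCNtrees} announced a disproof of this conjecture and put forward the weaker statement that a positive proportion are TAS. As evidence, they found the first exponentially large family of TAS paths; it contains on the order of $2^{k/4}$ of the $2^k$ paths with $k$ arcs. Chen and Lin~\cite{ChenLin} then proved that a path with $r$ changes of direction is TAS whenever $k\geq 1665r+1454$. We prove the positive proportion statement and find the exact limit.

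Let $x_0:=4/\pi^2$, let $g_0,g_1,\dots$ be independent standard Gaussian random variables, and define
\[\Gamma(x):=\sum_{j\geq0}g_jx^j,\qquad \Phi(c):=\Prob\Big(\min_{0\leq x\leq x_0}\Gamma(x)>-c\Big).\]
In particular, $\Phi(-\infty)=0$ and $\Phi(\infty)=1$.

\begin{thm}\label{thm:main}
The proportion of orientations of the $k$-edge path that are TAS tends to $\Phi(0)$ as $k\to\infty$. Moreover, $0.4325<\Phi(0)<0.4336$.
\end{thm}

The proof also identifies almost all of these orientations. Let $P$ be an oriented path with vertices $v_0,\dots,v_k$. Put $s_i=1$ if $(v_{i-1},v_i)$ is an arc and $s_i=-1$ otherwise. Put $\tau_i:=s_is_{i+1}$, so that $\tau_i=-1$ exactly when $P$ changes direction at $v_i$. For $j\geq 1$ and $2j\leq n\leq k$, let
\[\chi_{n,j}:=(-1)^{j+1}s_{n-2j+1}\cdots s_n=(-1)^{j+1}\tau_{n-2j+1}\tau_{n-2j+3}\cdots\tau_{n-1}.\]
Finally, define
\[c_j:=\sum_{n=2j}^k\chi_{n,j},\qquad Q_P(x):=\sum_{j\geq1}c_jx^{j-1},\qquad q(P):=\min_{0\leq x\leq x_0}Q_P(x).\]
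Up to normalization, the $c_j$ are the signed subpath counts used in~\cite{HMNTW}.

\begin{thm}\label{thm:criterion}
Every TAS path $P$ satisfies $q(P)\geq0$. Conversely, all but $o(2^k)$ of the $k$-arc paths with $q(P)\geq0$ are TAS.
\end{thm}

Next, we show that uniformly random paths sit inside the window of a sharp threshold. A \emph{$\rho$-random path}, for $-1\leq\rho\leq1$, is one in which $s_1,\tau_1,\dots,\tau_{k-1}$ are independent, $s_1$ is uniform and $\E\tau_i=\rho$. Thus each internal vertex is a change of direction with probability $(1-\rho)/2$, and $\rho=0$ gives the uniform distribution.

\begin{thm}\label{thm:window}
If $\rho_k\sqrt{k}\to c\in[-\infty,\infty]$, then a $\rho_k$-random path with $k$ arcs is TAS with probability $\Phi(c)+o(1)$.
\end{thm}

Lastly, the limit is unaffected by a bounded amount of branching.

\begin{thm}\label{thm:trees}
Fix $\ell$, and let $T_k$ be a tree with $k$ edges and at most $\ell$ leaves. The proportion of orientations of $T_k$ that are TAS tends to $\Phi(0)$.
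\end{thm}

Section~\ref{sec:sketch} reduces the first three theorems to four lemmas and sets up a recurrence. Section~\ref{sec:entropy} treats tournaments that are far from regular, by an argument resembling the entropy method of Chen, Clemen and Noel~\cite{CCNpaths} for alternating paths. Section~\ref{sec:regular} treats the remaining tournaments and proves Theorem~\ref{thm:trees}. Open questions appear in Section~\ref{sec:conclusion}, and the numerical bounds on $\Phi(0)$ are verified in the appendix.

\begin{rem}
The disproof announced in~\cite{CCNtrees} is joint work of Chen, Clemen, Noel and Sharfenberg. We have not seen it. The fact that the proportion does not tend to $1/2$ is theirs, and their argument may overlap with Lemmas~\ref{lem:necessary} and~\ref{lem:limit} below.
\end{rem}

\section{Outline of the Proof and a Warm-Up}
\label{sec:sketch}

Write $\zeta(H,G):=2^{e(H)}t(H,G)$, so that $H$ is TAS if and only if $\zeta(H,G)\leq1$ for all $G$. We measure the irregularity of an $N$-vertex tournament $G$ by
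\[\delta=\delta(G):=N^{-3}\sum_{x\in V(G)}\big(d^+(x)-d^-(x)\big)^2\in[0,1].\]
Unless stated otherwise, a random path has $k$ arcs and is $\rho$-random with $\rho=\rho_k$. We put $\sigma:=\sqrt k+|\rho|k$ and write \emph{whp} for ``with probability tending to one as $k\to\infty$.'' Logarithms are natural.

The difficulty is that one random path must be tested against all tournaments at once. The second and third lemmas below do this for small and large $\delta$, respectively.

\begin{lem}\label{lem:necessary}
If $q(P)<0$, then $P$ is not TAS.
\end{lem}

\begin{lem}\label{lem:small}
Each oriented path $P$ can be assigned a number $\Lambda(P)\geq0$ such that a random path satisfies $\E\Lambda(P)\leq\sigma$, and
\[\log\zeta(P,G)\leq-\delta\,q(P)+625\,\delta^2\Lambda(P)\]
for every tournament $G$ with $\delta=\delta(G)\leq1/25$.
\end{lem}

\begin{lem}\label{lem:large}
Let $\delta_0>0$ and suppose that $\rho_k$ converges to a limit in $[0,1]$. There is $\gamma>0$ such that whp $\zeta(P,G)\leq e^{-\gamma k}$ holds for all tournaments $G$ with $\delta(G)\geq\delta_0$.
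\end{lem}

\begin{lem}\label{lem:limit}
Suppose that $\rho_k\sqrt k\to c$. If $c$ is finite, then $q(P)/\sqrt k$ converges in distribution to $c+\min_{[0,x_0]}\Gamma$, and this limit has no atoms. If $c=\infty$, then whp $q(P)\geq\sigma/4$. If $c=-\infty$, then whp $q(P)<0$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:criterion} and~\ref{thm:window}]
Suppose that $\rho_k\sqrt k\to c$. Lemma~\ref{lem:limit} gives $\Prob(q(P)\geq0)\to\Phi(c)$. In view of Lemma~\ref{lem:necessary}, it is enough to show that
\begin{equation}\label{eq:goal}
\Prob\big(q(P)\geq0\text{ and $P$ is not TAS}\big)\to0.
\end{equation}
This is immediate if $c=-\infty$. Otherwise, after passing to a subsequence, we may assume that $\rho_k$ converges to a limit in $[0,1]$.

Fix $\varepsilon>0$. By Lemma~\ref{lem:limit}, there is $\eta>0$ such that $\Prob(0\leq q(P)<\eta\sigma)\leq\varepsilon$ for large $k$. By Markov's inequality, $\Prob(\Lambda(P)>\sigma/\varepsilon)\leq\varepsilon$. Let $\delta_0:=\min\{1/25,\varepsilon\eta/625\}$. If $q(P)\geq\eta\sigma$ and $\Lambda(P)\leq\sigma/\varepsilon$, then Lemma~\ref{lem:small} gives $\zeta(P,G)\leq1$ whenever $\delta(G)\leq\delta_0$. Lemma~\ref{lem:large} whp covers all other tournaments. The probability in \eqref{eq:goal} is therefore at most $2\varepsilon+o(1)$.

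This proves Theorem~\ref{thm:window}. Taking $\rho=0$ gives Theorem~\ref{thm:criterion} and, together with the appendix, Theorem~\ref{thm:main}.
\end{proof}

To prepare for the lemmas, we recall the expansion used in~\cite{GKLV,HMNTW}. A \emph{kernel} is a measurable function $B:[0,1]^2\to[-1,1]$ with $B(x,y)=-B(y,x)$. Define
\[Z(H,B):=\int\prod_{(u,v)\text{ an arc of }H}\big(1+B(x_u,x_v)\big)\prod_{v\in V(H)}dx_v.\]
A tournament $G$ gives a step kernel $B_G$, with one interval of length $1/N$ per vertex. It equals $1$ on arcs, $-1$ on reversed arcs and $0$ on the diagonal blocks. Then $Z(H,B_G)>0$ and
\begin{equation}\label{eq:zetaZ}
\zeta(H,G)\leq Z(H,B_G).
\end{equation}
Conversely, given $B$, choose $x_1,\dots,x_N$ independently and uniformly, and direct each pair from $i$ to $j$ with probability $(1+B(x_i,x_j))/2$. The expectation of $\zeta(H,G)$ for the resulting tournament tends to $Z(H,B)$. So $H$ is not TAS if $Z(H,B)>1$ for some kernel $B$.

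We regard $B$ as an operator on $L^2[0,1]$. Pick's inequality~\cite{Pick} says that a real skew-symmetric $N\times N$ matrix with entries in $[-1,1]$ has spectral radius at most $\cot(\pi/(2N))<2N/\pi$. Approximating by step kernels, we see that $B$ has operator norm at most $2/\pi$. Put
\[d:=B1,\qquad\delta:=\|d\|_2^2,\qquad\mu_j:=\|B^j1\|_2^2.\]
For $B=B_G$, this agrees with the earlier definition of $\delta$. The operator $-B^2$ is self-adjoint with spectrum in $[0,x_0]$, so there is a probability measure $\nu$ on $[0,x_0]$ with
\begin{equation}\label{eq:moments}
\mu_j=\delta\int x^{j-1}\,d\nu(x)\leq\delta x_0^{j-1}\qquad(j\geq1).
\end{equation}

Let $Z_n$ be the value of $Z(\cdot,B)$ on the first $n$ arcs of $P$, with $Z_{-1}=Z_0=1$. If $J$ is the projection onto constant functions, then
\[Z_n=\langle1,(J+s_1B)\cdots(J+s_nB)1\rangle.\]
Expand this product and group its terms by the length of the final run of factors $B$. We have $\langle1,B^i1\rangle=0$ for odd $i$ and $\langle1,B^{2j}1\rangle=(-1)^j\mu_j$. Hence
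\begin{equation}\label{eq:rec}
Z_n=Z_{n-1}-\sum_{1\leq j\leq n/2}\chi_{n,j}\,\mu_j\,Z_{n-2j-1}\qquad(n\geq0).
\end{equation}
In particular, $Z_n$ depends on the path only through $\tau_1,\dots,\tau_{n-1}$. Random recurrences of this type were brought into the subject in~\cite{HMNTW}.

As a warm-up, take $k=2$. Then \eqref{eq:rec} gives $Z_2=1-\tau_1\delta$. One choice of $\tau_1$ loses $\delta$ and the other gains it, but the product of the two values is $1-\delta^2$. Both effects persist in a long uniformly random path. The first-order terms add up to $-\delta\int Q_P\,d\nu$, which has size about $\delta\sqrt k$ and decides the outcome for small $\delta$. The second-order losses add up to a multiple of $-k\delta^2$, which dominates when $\delta$ is bounded away from zero.

\section{Irregular Tournaments Via Entropy}
\label{sec:entropy}

The argument below resembles the method of~\cite{CCNpaths}, which has two steps. First, the entropy of a uniformly random homomorphism bounds a power of the density of a path by the density of a forest that covers the path evenly. Second, the forest is bounded by applying AM--GM to complementary choices, which there are red and blue neighbourhoods. It was carried over to specific oriented trees in~\cite{CCNtrees}, using forests designed for each tree. For a uniformly random path we can use a much simpler forest, because the complementary choices occur in almost equal numbers automatically.

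Fix $L\geq2$. For $-L\leq i\leq k$, the $i$th \emph{window} of $P$ is the subpath induced by the vertices $v_j$ with $i\leq j\leq i+L$. Let $H_L$ be the disjoint union of the windows. It covers each vertex of $P$ exactly $L+1$ times and each arc exactly $L$ times. The following bound is an instance of Shearer's inequality~\cite{CGFS}.

\begin{lem}\label{lem:cover}
Every tournament $G$ satisfies $\zeta(P,G)^{L+1}\leq2^k\zeta(H_L,G)$.
\end{lem}

\begin{proof}
We may assume that $\hom(P,G)\geq1$. Let $(X_0,\dots,X_k)$ be the images of $v_0,\dots,v_k$ under a uniformly random homomorphism, and let $\Ent$ denote entropy. Consider a window $W$ with index set $I$. The variables $(X_j:j\in I)$ form a homomorphism from $W$ to $G$. By the chain rule, and because further conditioning cannot increase entropy,
\[\log\hom(W,G)\geq\Ent(X_j:j\in I)\geq\sum_{j\in I}\Ent(X_j\mid X_0,\dots,X_{j-1}).\]
Summing over all windows gives
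\[\log\hom(H_L,G)\geq(L+1)\Ent(X_0,\dots,X_k)=(L+1)\log\hom(P,G).\]
The lemma follows because $v(H_L)=(L+1)v(P)$ and $e(H_L)=Lk$.
\end{proof}

We next show that a typical window has small density. Part (i) is a quantitative form of the observation in~\cite{FHMZ} that, by AM--GM, the disjoint union of all orientations of a graph is TAS.

\begin{lem}\label{lem:window}
Let $G$ be a tournament with $\delta=\delta(G)>0$, and let $W$ be a $\rho$-random path with $L$ arcs.
\begin{enumerate}
\item[(i)] If $\rho=0$, then $\E\log Z(W,B_G)\leq-(L-2)\delta^2/64$.
\item[(ii)] If $\rho>0$, then $\E Z(W,B_G)\leq\frac{3}{\rho\delta}(1+\rho\delta/4)^{-L}$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $Z_n$ for $W$ and $B_G$ as above. All $Z_n$ are positive, and $Z_n\leq2Z_{n-1}$.

For (i), write $Z_n=(1-y_n)Z_{n-1}$. By \eqref{eq:rec}, reversing the $n$th arc changes the sign of $y_n$. Pairing the two directions of this arc gives
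\begin{equation}\label{eq:pair}
\E\log(Z_n/Z_{n-1})=\tfrac12\E\log(1-y_n^2)\leq-\tfrac12\E y_n^2.
\end{equation}
For $n\geq3$, the recurrence also shows that
\[y_nZ_{n-1}=s_{n-1}s_n\big(\delta Z_{n-3}+s_{n-2}U\big),\]
where $U$ depends only on $s_1,\dots,s_{n-3}$. For at least one value of $s_{n-2}$, the bracket is at least $\delta Z_{n-3}\geq\delta Z_{n-1}/4$. So $|y_n|\geq\delta/4$ with probability at least $1/2$, and \eqref{eq:pair} is at most $-\delta^2/64$. Summing over $1\leq n\leq L$ proves (i).

For (ii), let $a_n:=\E Z_n\geq 0$. The sign $\chi_{n,j}$ is independent of $Z_{n-2j-1}$ and has mean $-(-\rho)^j$. Taking expectations in \eqref{eq:rec} and using \eqref{eq:moments}, we obtain, for $z$ near zero,
\[\sum_{n\geq0}a_{n-1}z^n=\frac1{1-zM(z)},\qquad\text{where}\quad M(z):=1-\rho\delta\int\frac{z^2}{1+\rho xz^2}\,d\nu(x).\]
The function $M$ is analytic for $|z|<\pi/2$. Put $z_1:=1+\rho\delta/4<\pi/2$. For $0\leq z\leq1$ we have $zM(z)<1$. For $1\leq z\leq z_1$ the integrand is at least $1/(1+x_0)>0.7$, and so
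\[zM(z)\leq(1+\rho\delta/4)(1-0.7\rho\delta)\leq1-\rho\delta/3.\]
Thus $1/(1-zM(z))$ is analytic at every point of $[0,z_1]$. By Pringsheim's theorem, a power series with non-negative coefficients and finite radius of convergence $R$ is singular at $R$. Our series therefore converges at $z_1$, and $a_Lz_1^{L+1}\leq3/(\rho\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $\rho_*$ be the limit of $\rho_k$. For $w\in\{-1,1\}^{L-1}$, let $p(w)$ be the probability that a $\rho_*$-random path with $L$ arcs has $(\tau_1,\dots,\tau_{L-1})=w$. Let $Z_w$ be the value of $Z(\cdot,B_G)$ on such a path. By Lemma~\ref{lem:window}, together with Jensen's inequality when $\rho_*>0$, we can fix $L\geq2$ so that
\[\sum_wp(w)\log Z_w\leq-4\qquad\text{whenever }\delta(G)\geq\delta_0.\]

Let $n_w$ be the number of $L$-arc windows of $P$ with pattern $w$. It is a sum of indicators, each independent of all but at most $2L$ of the others. By Chebyshev's inequality, whp
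\[n_w\geq(1-1/L)\,k\,p(w)\qquad\text{for every }w.\]
This event does not depend on $G$. When it holds, the excesses $n_w-(1-1/L)kp(w)$ are non-negative and sum to at most $k/L$. There are also at most $2L$ windows with fewer than $L$ arcs, and every window has $Z\leq2^L$. So, by \eqref{eq:zetaZ}, every $G$ with $\delta(G)\geq\delta_0$ satisfies
\[\log\zeta(H_L,G)\leq-4(1-1/L)k+(k/L+2L)L\log2\leq-(2-\log2)k+2L^2.\]
Lemma~\ref{lem:cover} now gives $(L+1)\log\zeta(P,G)\leq-(2-2\log2)k+2L^2$, which is at most $-k/2$ for large $k$. We take $\gamma:=1/(2L+2)$.
\end{proof}

\section{The Nearly Regular Case}
\label{sec:regular}

For small $\delta$ we need an error term of order $\sqrt k$ when $\rho=0$, uniformly over all tournaments. We obtain it by treating the $\mu_j$ as formal variables. The coefficients of the resulting series depend only on the path, and each of them is a martingale sum up to a drift proportional to $\rho$.

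\begin{proof}[Proof of Lemma~\ref{lem:small}]
Define formal power series in variables $w_1,w_2,\dots$ by $y_0=y_1=0$ and
\begin{equation}\label{eq:formal}
y_n:=\sum_{1\leq j\leq n/2}\chi_{n,j}\,w_j\prod_{i=n-2j}^{n-1}(1-y_i)^{-1}.
\end{equation}
Define $Y_n$ in the same way, with every $\chi_{n,j}$ replaced by $1$. Write $y_{n,\alpha}$ and $Y_{n,\alpha}$ for the coefficients of the monomial $w^\alpha$. By induction on $n$,
\[|y_{n,\alpha}|\leq Y_{n,\alpha}\leq Y_{n+1,\alpha}.\]
Let $w^*_j:=x_0^{j-1}/25$. Another induction shows that $Y_n(w^*)\leq1/10$ for all $n$, since
\[\frac1{25}\sum_{j\geq1}x_0^{j-1}\Big(\frac{10}9\Big)^{2j}=\frac1{25(0.81-x_0)}<\frac1{10}.\]
We define
\[\Lambda(P):=\sum_{|\alpha|\geq2}\Big|\sum_{n=2}^ky_{n,\alpha}\Big|\,(w^*)^\alpha,\]
where $|\alpha|$ is the total degree of $w^\alpha$.

Every $\chi_{n,j}$ contains the factor $\tau_{n-1}$. So $y_{n,\alpha}=\tau_{n-1}V_n$, where $V_n$ is a function of $\tau_1,\dots,\tau_{n-2}$ with $|V_n|\leq Y_{k,\alpha}$. The variables $(\tau_{n-1}-\rho)V_n$ are orthogonal, and hence
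\[\E\Big|\sum_{n=2}^ky_{n,\alpha}\Big|\leq(\sqrt k+|\rho|k)\,Y_{k,\alpha}.\]
Summing over $\alpha$ gives $\E\Lambda(P)\leq\sigma Y_k(w^*)\leq\sigma$.

Now let $B$ be a kernel with $\delta\leq1/25$. By \eqref{eq:moments}, we have $0\leq\mu_j\leq25\delta w_j^*\leq w_j^*$. So all of the series converge absolutely at $w=\mu$, and $|y_n(\mu)|\leq1/10$. Comparing \eqref{eq:formal} with \eqref{eq:rec} shows inductively that $Z_n=(1-y_n(\mu))Z_{n-1}$. The series $\sum_ny_n$ has no constant term, and its linear part is $\sum_jc_jw_j$. Therefore
\begin{equation}\label{eq:small}
\log Z(P,B)\leq-\sum_{n=2}^ky_n(\mu)\leq-\delta\int Q_P\,d\nu+(25\delta)^2\Lambda(P).
\end{equation}
The lemma follows from \eqref{eq:zetaZ} and the inequality $\int Q_P\,d\nu\geq q(P)$.
\end{proof}

To see that the whole interval $[0,x_0]$ matters, we perturb the limit of the carousel tournaments, for which Pick's inequality is tight (see~\cite{GKLV}).

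\begin{proof}[Proof of Lemma~\ref{lem:necessary}]
Let $K(u,v):=\operatorname{sgn}\sin2\pi(v-u)$ and $\phi(u):=\cos2\pi u$. Direct integration gives $K1=0$ and $K^2\phi=-x_0\phi$. Given $0\leq x<x_0$, put $\theta:=\sqrt{x/x_0}<1$. For small $\varepsilon>0$, the function
\[B_\varepsilon(u,v):=\theta K(u,v)+\varepsilon\big(\phi(u)-\phi(v)\big)\]
is a kernel with $d=\varepsilon\phi$ and $\delta=\varepsilon^2/2$. As $\varepsilon\to0$,
\[\frac{\mu_j}{\delta}=\frac{\|B_\varepsilon^{j-1}\phi\|_2^2}{\|\phi\|_2^2}\to\frac{\|(\theta K)^{j-1}\phi\|_2^2}{\|\phi\|_2^2}=x^{j-1}.\]
By \eqref{eq:rec}, $Z(P,B)$ is a polynomial in the $\mu_j$ with constant term $1$ and linear part $-\sum_jc_j\mu_j$. So, for any fixed path $P$,
\begin{equation}\label{eq:perturb}
Z(P,B_\varepsilon)=1-\delta\,Q_P(x)+o(\delta).
\end{equation}
If $q(P)<0$, then by continuity $Q_P(x)<0$ for some $x\in[0,x_0)$. For this $x$ and small $\varepsilon$, we get $Z(P,B_\varepsilon)>1$.
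\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
We have $\E c_j=(-1)^{j+1}\rho^j\max\{k-2j+1,0\}$. Each $\chi_{n,j}$ is independent of all but at most $2j-1$ of the variables $\chi_{n',j}$, so $\operatorname{Var}c_j\leq2jk$. Since $x_0<1$, it follows that
\[\E\max_{0\leq x\leq x_0}\Big|Q_P(x)-\frac{\rho k}{1+\rho x}\Big|=O(\sqrt k).\]
This settles the cases $c=\pm\infty$, because $1/(1+x_0)>0.7$.

Suppose that $c$ is finite, and fix $m$. The vectors $(\chi_{n,1},\dots,\chi_{n,m})$, for $2m\leq n\leq k$, are bounded and $2m$-dependent. When $\rho=0$, the variables $\chi_{n,j}$ are orthonormal. As $\rho_k\to0$, the covariance matrix of $(c_1,\dots,c_m)/\sqrt k$ therefore tends to the identity. Its mean tends to $(c,0,\dots,0)$. The central limit theorem for bounded finitely dependent arrays~\cite{Berk} gives
\[(c_1,\dots,c_m)/\sqrt k\to(c+g_0,g_1,\dots,g_{m-1})\]
in distribution. Moreover, $\E|c_j|=O(\sqrt{jk})$ uniformly in $j$. So the expectation of $k^{-1/2}\sum_{j>m}|c_j|x_0^{j-1}$ tends to zero as $m\to\infty$, uniformly in $k$. Thus $Q_P/\sqrt k$ converges in distribution to $c+\Gamma$ in the space of continuous functions on $[0,x_0]$, and the minima converge as well. Finally, $\min\Gamma$ is the sum of $g_0$ and an independent random variable, so it has no atoms.
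\end{proof}

We turn to trees. Let $T$ be an oriented tree with at most $\ell$ leaves. At most $3\ell$ of its arcs meet a vertex of degree three or more. Deleting these arcs leaves paths $P_1,\dots,P_m$ with $m\leq3\ell+1$, some of which may be single vertices.

\begin{lem}\label{lem:glue}
For every $\ell$ there are $C,\delta_1>0$ such that every such tree $T$ and every kernel $B$ with $\delta\leq\delta_1$ satisfy
\[\Big|\log Z(T,B)-\sum_{i=1}^m\log Z(P_i,B)\Big|\leq C\delta.\]
\end{lem}

\begin{proof}
For a rooted oriented tree $S$, let $f_S(x)$ be the integral defining $Z(S,B)$ with the variable of the root fixed at $x$. Let $p_S:=f_S/Z(S,B)$. We claim that, for each $b\geq1$, there is $A_b\geq10$ with the following property. If $S$ has at most $b$ childless vertices and $\delta$ is small in terms of $b$, then $Z(S,B)>0$ and $\|p_S-1\|_2\leq A_b\sqrt\delta$.

We use induction on $b$ and then on $v(S)$; a single vertex has $p_S=1$. Let $S_1,\dots,S_r$ be the subtrees at the children of the root. Then $f_S$ is a positive multiple of $F:=\prod_{i}(1+u_i)$, where
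\[u_i:=\pm Bp_{S_i}=\pm\big(d+B(p_{S_i}-1)\big)\]
and $|u_i|\leq1$ pointwise. If $r=1$, then $|\int u_1|=|\langle d,p_{S_1}-1\rangle|\leq A_b\delta$. Provided that $A_b\delta\leq1/10$, we get
\[\|p_S-1\|_2\leq\frac{(1+2A_b/\pi)\sqrt\delta}{1-A_b\delta}\leq A_b\sqrt\delta.\]
If $r\geq2$, then $r\leq b$ and each $S_i$ has at most $b-1$ childless vertices. Hence $\|F-1\|_2\leq b2^b(1+A_{b-1})\sqrt\delta$. Once this is at most $1/2$, normalizing $F$ gives the claim with $A_b:=b2^{b+1}(1+A_{b-1})$.

Now suppose that deleting an arc $(u,v)$ splits a subtree of $T$ into trees $S$ and $S'$, rooted at $u$ and $v$. Put $h:=p_S-1$ and $h':=p_{S'}-1$. The ratio of the values of $Z$ before and after the deletion is
\[1+\langle p_S,Bp_{S'}\rangle=1+\langle h,d\rangle-\langle d,h'\rangle+\langle h,Bh'\rangle,\]
which differs from $1$ by at most $(2A_\ell+A_\ell^2)\delta$. Applying this at most $3\ell$ times proves the lemma.
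\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Let $T$ be a uniformly random orientation of $T_k$. Put $Q_T:=\sum_iQ_{P_i}$, $q(T):=\min_{[0,x_0]}Q_T$ and $\Lambda(T):=\sum_i\Lambda(P_i)$. Joining $P_1,\dots,P_m$ end to end gives a uniformly random path with $k-O(\ell)$ arcs. Its coefficient $c_j$ differs from the corresponding coefficient of $Q_T$ by $O(\ell j)$. So, by Lemma~\ref{lem:limit}, $q(T)/\sqrt k$ converges in distribution to $\min_{[0,x_0]}\Gamma$. Also, $\E\Lambda(T)\leq(3\ell+1)\sqrt k$.

If $q(T)<-C$, then \eqref{eq:perturb} and Lemma~\ref{lem:glue} give a kernel with $Z(T,B_\varepsilon)>1$, so $T$ is not TAS. The proportion of TAS orientations is therefore at most $\Phi(0)+o(1)$.

For the lower bound, fix $\eta,D>0$ and suppose that $q(T)\geq\eta\sqrt k$ and $\Lambda(T)\leq D\sqrt k$. Let $\delta_0:=\min\{\delta_1,1/25,\eta/(1250D)\}$. If $\delta=\delta(G)\leq\delta_0$, then \eqref{eq:zetaZ}, \eqref{eq:small} and Lemma~\ref{lem:glue} give
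\[\log\zeta(T,G)\leq\delta\big(C-\eta\sqrt k/2\big),\]
which is non-positive for large $k$. For the other tournaments, we use $\zeta(T,G)\leq2^{3\ell}\prod_i\zeta(P_i,G)$. We apply Lemma~\ref{lem:large} to each $P_i$ with at least $\sqrt k$ arcs, and the bound $\zeta(P_i,G)\leq2^{\sqrt k}$ to the rest. This shows that whp $\log\zeta(T,G)\leq-\gamma k+O(\ell\sqrt k)<0$ for all $G$ with $\delta(G)\geq\delta_0$. Letting $\eta\to0$ and $D\to\infty$ shows that the proportion is at least $\Phi(0)-o(1)$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:criterion} decides the TAS property for almost every path by the sign of one explicit polynomial. It does not classify every path. The exceptional paths may have windows with atypical statistics, an unusually large value of $\Lambda$, or a value of $q$ close to zero. We have not tried to estimate their number. Our use of windows requires $2^L$ to be small compared with $k$, so a good rate of convergence would need a further idea.

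Fox, Himwich, Mani and Zhou~\cite{FHMZ} conjectured that every tree has a TAS orientation. We do not settle that conjecture, although Theorem~\ref{thm:trees} shows that large trees with few leaves have many such orientations. Some restriction on the tree is needed for a positive proportion. Indeed, an oriented star is TAS only when the in-degree and out-degree of its centre differ by at most one~\cite{FHMZ}, which happens with probability $O(k^{-1/2})$. It would be interesting to know whether the proportion stays bounded away from zero for trees of bounded maximum degree. With many branch vertices, terms such as $\int d^3$ fluctuate on the same scale as $Q_P$, so we would expect the limit to depend on the local structure of the tree.

\appendix

\section{Evaluation of the Limit}

Let $R$ be the number of zeros of $\Gamma$ in $[0,x_0]$. By symmetry, $\Phi(0)=\frac12\Prob(R=0)$. The expected density of real zeros of $\Gamma$ at $x\in(-1,1)$ is $1/(\pi(1-x^2))$; see~\cite{EK}. Hence
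\[\E R=\frac{\operatorname{artanh}x_0}{\pi}<0.1369.\]
The Gaussian variables $\Gamma(0)$ and $\Gamma(x_0)$ have correlation $\sqrt{1-x_0^2}$. So they have opposite signs with probability
\[b:=\frac{\arcsin x_0}{\pi}\in(0.13282,\,0.13283).\]
Almost surely, the zeros of $\Gamma$ in $[0,x_0]$ are simple and avoid the endpoints. Indeed, conditionally on $g_1,g_2,\dots$, only finitely many values of $g_0$ violate this. Thus $b=\Prob(R\text{ is odd})$, and
\[b\leq\Prob(R\geq1)\leq\tfrac12(\E R+b).\]
It follows that
\[0.4325<\tfrac12-\tfrac14(\E R+b)\leq\Phi(0)\leq\tfrac12(1-b)<0.4336,\]
as stated in Theorem~\ref{thm:main}.

\end{document}
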